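# Sharp Bounds on the Intermediate Structures in the Dpl Characterization of Elementary Trapping Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashemi and Banihashemi showed that every leafless elementary trapping set (LETS) of a variable-regular LDPC code can be grown from a simple cycle by dot, path and lollipop (dpl) expansions. To reach all LETSs with at most $a$ variable nodes and at most $b$ unsatisfied check nodes, one has to pass through structures with up to some number $b'_{max}\ge b$ of unsatisfied check nodes. They obtain this number by computer enumeration. We determine it asymptotically.

Let $d$ be the variable degree, $\beta=b/(da)$, and $P_*\approx0.7632$ the Parisi constant. For large $d$ and $a$, we construct dpl characterizations in which every intermediate structure has at most

$$b+\max\Big\{\frac{(1-2\beta)_+^2}{1-\beta},\ \frac{1-\beta}{2}\Big\}\Big(\frac d4-\frac{P_*}{2}\sqrt d\Big)a+o(\sqrt d)\,a$$

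unsatisfied check nodes, while the maximum length of the initial cycles remains the least possible. The term of order $da$ is optimal for every $\beta$. The term of order $\sqrt d\,a$ is optimal for $\beta\to0$ and for $\beta\ge(3-\sqrt2)/7$. The main step is to prove that every $d$-regular graph on $n\ge n_0(d)$ nodes has bisection width and cutwidth at most $(d/4-P_*\sqrt d/2+o(\sqrt d))n$. This constant is sharp, and was previously known only for bisections of locally treelike graphs.

## I. Introduction

The error floor of a low-density parity-check (LDPC) code is governed by small subgraphs of its Tanner graph, called *trapping sets* [1]. For variable-regular codes, most attention has gone to the *leafless elementary trapping sets* (LETSs). Karimi and Banihashemi [2] described most of these as obtained from a cycle by adding one variable node at a time. Hashemi and Banihashemi [3] proved that all of them are obtained from simple cycles by three expansions: dot, path and lollipop. This *dpl characterization* yields an exhaustive search algorithm. It has been extended to irregular codes [4] and to non-elementary trapping sets [5], and applied to quantum error correction [6].

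Suppose that the variable degree is $d$, and that we want all LETSs of size at most $a$ with at most $b$ unsatisfied check nodes. Two parameters control the search. One is the maximum length $K$ of the initial cycles. The other is the largest number $b'_{max}$ of unsatisfied check nodes that must be allowed along the way. In [3, Theorem 2], they are minimized by an algorithm that lists all non-isomorphic structures in the range. Recursive upper bounds are given in [4]. To our knowledge, the growth of the optimal $b'_{max}$ has not been determined. Counting edges gives only $b'_{max}\le(da+b)/2$.

In this paper, we prove a quantitative form of the dpl characterization, with matching lower bounds. Put

$$\beta=\frac b{da},\qquad \kappa_d=\frac d4-\frac{P_*}2\sqrt d,\qquad \phi(\beta)=\frac{(1-2\beta)_+^2}{1-\beta},\qquad \Lambda(\beta)=\max\Big\{\phi(\beta),\frac{1-\beta}2\Big\},$$

where $x_+=\max\{x,0\}$. The two terms of $\Lambda$ are equal at $\beta_c=(3-\sqrt2)/7\approx0.2265$, and the first is larger for $\beta<\beta_c$. Our main result, Theorem 3, gives

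$$b'_{max}=b+\Lambda(\beta)\,\kappa_d\,a+o(\sqrt d)\,a \tag{1}$$

as $a\to\infty$ and then $d\to\infty$, for every girth. For $\beta<\beta_c$, the lower bound in (1) carries a further error of at most $3b/\sqrt d$, which is negligible when $\beta\to0$. The upper bound is attained together with the optimal $K$. The nearly extremal structures change at $\beta_c$, from one random regular graph to two such graphs joined by a long path. For each fixed $d\ge3$ and $b=o(a)$, we also show that $b'_{max}$ is, up to $o(a)$, the largest cutwidth of a LETS in the range (Theorem 1).

Already for $b=0$, (1) requires a new result on graphs. Alon [7] proved that large $d$-regular graphs on $n$ nodes have bisection width at most $(d/4-\Omega(\sqrt d))n$; see also [8]. For graphs of large girth, Lyons [9] obtained the coefficient

$$\frac d{2\pi}\arccos\frac{2\sqrt{d-1}}d=\frac d4-\Big(\frac1\pi+o(1)\Big)\sqrt d .$$

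Gaspers [10] recently proved this bound for the cutwidth of all graphs of maximum degree $d$, and for large $d$ it is the best general bound we know of. Dembo, Montanari and Sen [11] showed that random regular graphs have bisection width $(\kappa_d+o(\sqrt d))n$. El Alaoui, Montanari and Sellke [12] proved the corresponding upper bound for locally treelike graphs, under a hypothesis on the Parisi formula that has since been established in [13], building on [14] (see also [15]). A LETS need not be locally treelike, and Theorem 2 removes this assumption. It improves the general constant from $1/\pi\approx0.318$ to the optimal $P_*/2\approx0.382$.

Several ideas are borrowed. Attaching a Parisi martingale to each node is due to Montanari [16] and, for sparse graphs, to [12]. Choosing a fresh Gaussian direction at each step is in the spirit of [17], [18]. Lemma 3 is an asymmetric variant of a correlation bound in [10], and our ordering is a threshold sweep as in [10]. What replaces the tree structure is a random walk adapted to the martingales, together with the dichotomy of Lemma 4.

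Section II fixes notation and states the results we quote. Section III relates dpl characterizations to orderings of nodes. Section IV constructs orderings of arbitrary graphs. Section V proves the main theorem, and Section VI concludes.

## II. Preliminaries

### A. Definitions and Notations

Fix the variable degree $d\ge3$ and a lower bound $g\ge6$ on the girth of the Tanner graph. As in [3], we represent an elementary trapping set by its *normal graph*. Its nodes are the variable nodes, and its edges are the check nodes of degree two. A LETS is then a connected simple graph $G=(V,E)$ with all degrees in $[2,d]$ and no cycle shorter than $g/2$.

Let $G$ be any simple graph of maximum degree at most $d$, and let $S\subseteq V$. We write $e(S)$ for the number of edges inside $S$, $\mathrm{cut}(S)$ for the number of edges leaving $S$, and $\deg_S v$ for the number of neighbors of $v$ in $S$. The number of unsatisfied check nodes of $S$ is

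$$b(S)=d|S|-2e(S)=\sum_{v\in S}(d-\deg_S v).$$

This function is nonnegative and additive over the components of $G[S]$. It satisfies

$$\mathrm{cut}(S)\le b(S)\le \mathrm{cut}(S)+b(V),\qquad b(S\cup\{v\})-b(S)=d-2\deg_S v\quad(v\notin S). \tag{2}$$

A *LETS subset* is a nonempty set $S$ for which $G[S]$ is connected and has minimum degree at least two. A *simple cycle* is a chordless cycle. There are three expansions of a LETS subset $S$:

- A *dot* adds one node with at least two neighbors in $S$.
- A *path* adds the interior nodes of a path whose ends, possibly equal, lie in $S$.
- A *lollipop* adds a new cycle and a path joining it to $S$.

In the last two cases, no other edges appear in the induced subgraph.

A *dpl characterization* of a LETS is a chain of LETS subsets that starts with a simple cycle, proceeds by these expansions, and ends with $V$. Its *width* is the largest $b(S)$ in the chain, and $w(G)$ is the least possible width.

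A LETS is *in range* if $|V|\le a$ and $b(V)\le b$, where $0\le b\le(d-2)a$. We define

$$b'_{max}=\max\{b,\ \max_{G\text{ in range}}w(G)\}.$$

Let $K^*$ be the maximum, over the LETSs in range, of the length of a shortest cycle. Any family of characterizations covering the range must use an initial cycle of length at least $K^*$.

The *width* of an ordering of $V$ is the largest $b(S)$ over its prefixes $S$. An ordering is *connected* if every prefix induces a connected graph. The *cutwidth* $\mathrm{cw}(G)$ is the minimum over all orderings of the largest cut of a prefix. The *bisection width* is the least cut of a set of $\lfloor|V|/2\rfloor$ nodes, and it is at most $\mathrm{cw}(G)$.

### B. Results from the Literature

**Fact 1** ([3, Lemmas 2 and 5]). *Every maximal chain of LETS subsets of a LETS is a dpl characterization.*

The constant $P_*=0.7631\ldots$ is the ground state energy of the Sherrington–Kirkpatrick model, given by the Parisi formula.

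**Fact 2** ([12, Section 4.2, Lemma 4.6] and [13, Theorem 1.3]). *There are a standard Brownian motion $(B_t)$ and a nonnegative process $(U_t)_{0\le t<1}$, predictable for the filtration of $(B_t)$, such that*

$$\mathbb E U_t^2=1\ \text{ for all }t,\qquad \Big|\int_0^1U_t\,dB_t\Big|\le1\ \text{ a.s.},\qquad \int_0^1\mathbb E U_t\,dt=P_*.$$

Here $U_t=\partial_{xx}\Phi(t,X_t)$, where $\Phi$ solves the Parisi PDE and $X_t$ is the associated diffusion. The function $\Phi$ is convex and 1-Lipschitz in $x$, and $\int_0^tU_s\,dB_s=\partial_x\Phi(t,X_t)$. The two moment identities are proved in [12] under the hypothesis that the Parisi minimizer is strictly increasing. That hypothesis is proved in the preprints [13], [15], which we use only through Fact 2.

**Fact 3** ([11]). *For every $\varepsilon>0$, every sufficiently large $k$, every $g$, and every sufficiently large even $s$, there is a connected simple $k$-regular graph on $s$ nodes with no cycle shorter than $g/2$ and bisection width at least $(\kappa_k-\varepsilon\sqrt k)s$.*

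Indeed, a random $k$-regular graph satisfies the bisection bound with high probability [11]. It is also connected with high probability, and it has the required girth with probability bounded away from zero [19].

## III. Dpl Characterizations and Node Orderings

### A. From Chains to Orderings and Back

**Lemma 1.** *Let $G$ be a LETS.*

*(i) A dpl characterization of width $W$ gives a connected ordering of width at most $W+1$.*

*(ii) A connected ordering of width $W$ gives a dpl characterization of width at most $W+d-2$. If the ordering begins with the nodes of a simple cycle, the characterization starts from that cycle.*

*Proof.* (i) List the nodes along the initial cycle, and then along each expansion in turn. Within the cycle, a path or a lollipop, every node increases $b$ except possibly the last, which changes it by $d-4\ge-1$. So every prefix has value at most $W+1$.

(ii) Let $V_k$ be the prefix of size $k$, and put $x(S)=e(S)-|S|$. Then $b(S)=(d-2)|S|-2x(S)$, and $x$ is nondecreasing on nested nonempty connected sets.

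Obtain $V_k^\circ$ from $V_k$ by repeatedly deleting nodes of degree at most one. If $G[V_k]$ is a tree, then $V_k^\circ$ is empty and $x(V_k)=-1$. Otherwise, $V_k^\circ$ is a LETS subset and $x(V_k^\circ)=x(V_k)$. The sets $V_k^\circ$ are nested. Extend the nonempty ones to a maximal chain of LETS subsets, which is a dpl characterization by Fact 1.

For a member $S$ of this chain, take the least $k$ with $S\subseteq V_k^\circ$. Then $V_{k-1}^\circ\subseteq S$ and $x(S)\ge0$, so $x(S)\ge x(V_{k-1})$. Hence

$$b(S)\le(d-2)k-2x(V_{k-1})=b(V_{k-1})+d-2.$$

A prefix that is a simple cycle is one of the $V_k^\circ$ and contains no smaller LETS subset, so it begins the chain. ∎

### B. Fixed Variable Degree

**Theorem 1.** *For every $d\ge3$ and every LETS $G$ with $n$ nodes,*

$$\mathrm{cw}(G)-1\le w(G)\le \mathrm{cw}(G)+b(V)+O(d^2n^{2/3}\log n).$$

*Proof.* The lower bound follows from Lemma 1(i) and (2). For the upper bound, by Lemma 1(ii) and (2), it suffices to find a connected ordering whose cuts are at most $\mathrm{cw}(G)+O(d^2n^{2/3}\log n)$.

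Let $L=\lceil n^{2/3}\rceil$ and $\delta=n^{-1/3}$. As long as possible, remove a nonempty set $A$ of at most $L$ nodes that has at most $\delta|A|$ edges to the other remaining nodes. Call the components of the removed sets and of the final remainder *pieces*. At most $\delta n$ edges join different pieces.

Order the pieces so that each one after the first is adjacent to an earlier one. It now suffices to give each piece $X$ a connected ordering, starting at any prescribed node, whose cuts inside $X$ obey the required bound. If $|X|\le L$, all these cuts are at most $dL$.

Otherwise, $X$ is a component of the remainder, and we work in $G[X]$. A ball with at most $L$ nodes grows by a factor of at least $1+\delta/d$ when its radius increases by one. So every ball of radius $r=\lfloor2d\delta^{-1}\ln L\rfloor+1$ has more than $L$ nodes.

Let $N$ initially consist of the prescribed node. While some node is at distance $2r+1$ from $N$, add to $N$ a shortest path to it. The endpoints have disjoint balls of radius $r$, so at most $n/L$ paths are added. Afterwards, every node is within distance $2r$ of $N$.

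Restrict an optimal cutwidth ordering of $G$ to $X$, and let $V_k$ be its prefixes. Any two components of the graphs $G[V_k]$ are nested or disjoint. Among those with at least $L$ nodes, at most $n/L$ are therefore minimal under inclusion. Join each of these to $N$ by a shortest path. The resulting set $N$ is connected, has at most $1+(4r+1)n/L$ nodes, and meets every component of every $G[V_k]$ that has at least $L$ nodes.

Let $S_k$ be the component of $G[N\cup V_k]$ containing $N$. Inside $X$,

$$\mathrm{cut}(S_k)\le\mathrm{cut}(N\cup V_k)\le\mathrm{cw}(G)+d|N|.$$

All other components have fewer than $L$ nodes, so $|S_{k+1}\setminus S_k|\le1+dL$. Take a connected ordering that starts at the prescribed node and passes through $N=S_0\subseteq S_1\subseteq\cdots\subseteq X$. Its cuts are at most $\mathrm{cw}(G)+d|N|+d(1+dL)$, as required. ∎

**Example 1.** By [10], graphs of maximum degree $3$, $4$ and $5$ have cutwidth at most $0.1399n$, $n/3$ and $0.5121n$, respectively, up to $o(n)$. For these variable degrees, Theorem 1 bounds $b'_{max}-b$ by $0.1399a$, $a/3$ and $0.5121a$, up to $o(a)$.

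## IV. Orderings Without a Girth Assumption

In this section, $G$ is an arbitrary simple graph with $n$ nodes, $e$ edges and maximum degree at most $d$. We first assign random signs to the nodes so that adjacent signs tend to agree. We then turn the signs into an ordering.

### A. A Discrete Martingale and a Random Walk

Let $\mathrm{clip}(x)$ be the point of $[-1,1]$ nearest to $x$.

**Lemma 2.** *For every $\eta>0$, there are an integer $T$, a constant $H\ge1$, and measurable functions $\psi_j:\mathbb R^{j-1}\to[0,H]$, $1\le j\le T$, with the following property. If $\xi_1,\dots,\xi_T$ are independent standard normal variables, $U_j=\psi_j(\xi_1,\dots,\xi_{j-1})$ and $M=T^{-1/2}\sum_jU_j\xi_j$, then*

$$\mathbb E U_j^2=1,\qquad\frac1T\sum_j\mathbb E U_j\ge P_*-\eta,\qquad\|M-\mathrm{clip}(M)\|_2\le\eta.$$

*Proof.* Take the process $U$ of Fact 2, and put $\xi_j=\sqrt T(B_{j/T}-B_{(j-1)/T})$. Consider the square-integrable processes whose value on each interval $((j-1)/T,j/T]$ is a function of $\xi_1,\dots,\xi_{j-1}$ alone. As $T$ runs through the powers of two, these subspaces increase. Their union is dense among the predictable processes in $L^2(dt\times d\mathbb P)$.

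The projection of $U$ onto such a subspace is a conditional expectation. Its values are therefore nonnegative and have second moments at most one. Take $T$ large, and truncate the projection at a large constant. This gives a bounded process with values $U_j'\ge0$, $\mathbb E U_j'^2\le1$, at distance at most $\delta$ from $U$, where $\delta>0$ is arbitrary.

Since $\|U\|=1$, we have $T^{-1}\sum_j(1-\mathbb E U_j'^2)\le2\delta$. Choose constants $c_j\ge0$ such that $U_j=U_j'+c_j$ has second moment one. Then $c_j^2\le1-\mathbb E U_j'^2$, so the new process is within $\delta+\sqrt{2\delta}$ of $U$. Choose $\delta$ to make this at most $\eta$.

The second assertion follows from Cauchy–Schwarz. By the Itô isometry, $M$ is within $\eta$ in $L^2$ of a variable with values in $[-1,1]$, which gives the third. ∎

**Lemma 3.** *Let $A$ be a stochastic matrix on $V$, let $L\ge2$, and put $\pi_v=L^{-1}\sum_{k=0}^{L-1}A^k(v,\cdot)$. If $p=A(v,u)$ and $q=A(u,v)$, then*

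$$\sum_{z\in V}\sqrt{\pi_u(z)\pi_v(z)}\ge\Big(1-\frac1L\Big)\frac{\sqrt p+\sqrt q}{1+\sqrt{pq}}.$$

*Proof.* Let $\pi_v'=L^{-1}\sum_{k=0}^{L-2}A^k(v,\cdot)$, which has total mass $1-1/L$. Pointwise, $\pi_v\ge\pi_v'$. Conditioning on the first step gives $\pi_v\ge p\pi_u'$. Likewise, $\pi_u\ge\pi'_u$ and $\pi_u\ge q\pi_v'$.

Fix $z$, and let $x,y,x',y'$ be the square roots of $\pi_v(z),\pi_u(z),\pi_v'(z),\pi_u'(z)$. Expanding $(x-\sqrt p\,y')(y-\sqrt q\,x')\ge0$ gives

$$(1+\sqrt{pq})\,xy\ge xy+\sqrt{pq}\,x'y'\ge\sqrt q\,xx'+\sqrt p\,yy'\ge\sqrt q\,x'^2+\sqrt p\,y'^2 .$$

Now sum over $z$. ∎

### B. A Dichotomy

Attach finitely many independent standard normal *labels* to each node. A family of random variables $(f_v)_{v\in V}$ is *$\rho$-local* if each $f_v$ is a function of the labels within distance $\rho$ of $v$. A family is *$R$-dependent* if any two subfamilies indexed by sets at distance greater than $R$ are independent. A *uniform sign* takes the values $\pm1$ with equal probability.

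The next lemma says that either good signs are already available, or local families are weakly correlated across edges, as they would be on a tree.

**Lemma 4.** *For every $\rho$, at least one of the following holds.*

*(a) There are $2\rho$-dependent uniform signs $(\sigma_v)$ with $\sum_{uv\in E}\mathbb E\sigma_u\sigma_v\ge\sqrt d\,n$.*

*(b) For all $\rho$-local families $(f_v)$ and $(h_v)$ with standard deviations at most $\alpha$ and $\alpha'$, respectively,*

$$\sum_v\sum_{u\sim v}|\mathrm{Cov}(f_u,h_v)|\le4\alpha\alpha'\sqrt d\,n. \tag{3}$$

*Proof.* Suppose that (3) fails, and rescale so that $\alpha=\alpha'=1$. Expand $f_v$ and $h_v$ in the orthonormal Hermite basis of the labels, with coefficients $\hat f_v(\nu)$ and $\hat h_v(\nu)$. For multi-indices $\nu\ne0$, put

$$x_v(\nu)=\sqrt{\big(\hat f_v(\nu)^2+\hat h_v(\nu)^2\big)/2}.$$

Then $\|x_v\|\le1$. Add a coordinate private to $v$ to make $x_v$ a unit vector. All inner products are nonnegative. By locality, they vanish for nodes at distance greater than $2\rho$.

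Cauchy–Schwarz in $\mathbb R^2$, applied for each $\nu$, gives

$$2\langle x_u,x_v\rangle\ge|\mathrm{Cov}(f_u,h_v)|+|\mathrm{Cov}(h_u,f_v)|.$$

Hence $\sum_{uv\in E}\langle x_u,x_v\rangle>2\sqrt d\,n$.

Let $\sigma_v$ be the signs of centered jointly Gaussian variables with covariances $\langle x_u,x_v\rangle$. They are $2\rho$-dependent, and

$$\mathbb E\sigma_u\sigma_v=\tfrac2\pi\arcsin\langle x_u,x_v\rangle\ge\tfrac2\pi\langle x_u,x_v\rangle.$$

Summing over the edges gives (a). ∎

**Proposition 1.** *For every $\varepsilon>0$, there are $d_0$ and $R$ such that, for $d\ge d_0$, every graph of maximum degree at most $d$ admits $R$-dependent uniform signs with*

$$\sum_{uv\in E}\mathbb E\sigma_u\sigma_v\ge\frac{2P_*e}{\sqrt d}-\varepsilon\sqrt d\,n.$$

*Proof.* We may assume $\varepsilon<1$. Apply Lemma 2 with $\eta=\varepsilon/11$. Put $L=\lceil1/\eta\rceil$, $\rho=TL$ and $R=2\rho$. Since $2e/\sqrt d\le\sqrt d\,n$ and $P_*<1$, we are done in case (a) of Lemma 4. So assume (3).

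*Construction.* Give each node $z$ labels $Z_{1,z},\dots,Z_{T,z}$. For $j=1,\dots,T$ in turn, define

$$U_{j,v}=\psi_j(\xi_{1,v},\dots,\xi_{j-1,v}),\qquad D_{j,v}=\sum_{u\sim v}U_{j,u}^2,\qquad A_j(v,u)=\frac{U_{j,u}^2}{\max\{d,D_{j,v}\}}\quad(u\sim v).$$

Put the remaining mass of each row on the diagonal, so that $A_j$ is stochastic. Form $\pi_{j,v}$ from $A_j$ as in Lemma 3, and set

$$\xi_{j,v}=\sum_z\sqrt{\pi_{j,v}(z)}\,Z_{j,z},\qquad M_v=T^{-1/2}\sum_{j=1}^TU_{j,v}\,\xi_{j,v}.$$

By induction, $\xi_{j,v}$ is $jL$-local. Thus all the families $U_{j,v}$, $D_{j,v}$ and $M_v$ are $\rho$-local.

The matrix $A_j$ depends only on labels with first index less than $j$. Given these labels, $\xi_{j,v}$ is standard normal, because $\pi_{j,v}$ is a probability vector. Therefore, at each node $v$, the variables $\xi_{1,v},\dots,\xi_{T,v}$ are independent standard normals, whatever the graph. In particular, Lemma 2 applies at every node.

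*Edge correlations.* By orthogonality of martingale increments,

$$\mathbb E M_uM_v=\frac1T\sum_j\mathbb E\Big[U_{j,u}U_{j,v}\sum_z\sqrt{\pi_{j,u}(z)\pi_{j,v}(z)}\Big].$$

Fix $j$ and omit it from the subscripts. The off-diagonal entries of $A$ are at most $H^2/d$. With $\lambda=(1-1/L)/(1+H^2/d)$, Lemma 3 gives

$$\begin{aligned}\sum_{uv\in E}U_uU_v\sum_z\sqrt{\pi_u(z)\pi_v(z)}&\ge\lambda\sum_v\sum_{u\sim v}U_uU_v\sqrt{A(v,u)}=\lambda\sum_v\frac{U_vD_v}{\sqrt{\max\{d,D_v\}}}\\&\ge\frac\lambda{\sqrt d}\sum_vU_v\min\{d,D_v\}\ge\frac\lambda{\sqrt d}\sum_v\big(U_v\deg v-H|D_v-\deg v|\big).\end{aligned}$$

Apply (3) with $f_u=U_u^2$ and $h_v=\mathrm{sign}(D_v-\deg v)$. Since $\mathbb E U_u^2=1$ and $\mathbb E U_u^4\le H^2$,

$$\sum_v\mathbb E|D_v-\deg v|=\sum_v\sum_{u\sim v}\mathrm{Cov}(f_u,h_v)\le4H\sqrt d\,n.$$

Take expectations and average over $j$. For $d$ large in terms of $\eta$ and $H$, we have $\lambda\ge1-2\eta$ and

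$$\sum_{uv\in E}\mathbb E M_uM_v\ge\lambda(P_*-\eta)\frac{2e}{\sqrt d}-4H^2n\ge\frac{2P_*e}{\sqrt d}-4\eta\sqrt d\,n.$$

*Rounding.* The number $\mu=\mathbb E\,\mathrm{clip}(M_v)$ does not depend on $v$, and $|\mu|\le\eta$. Put $f_v=\mathrm{clip}(M_v)-\mu-M_v$. This variable is centered and has standard deviation at most $\eta$, while $M_v$ is centered and has variance one. Applying (3) to the pairs $(f,M)$ and $(f,f)$ gives

$$\sum_{uv\in E}\mathbb E(M_u+f_u)(M_v+f_v)\ge\sum_{uv\in E}\mathbb E M_uM_v-(4\eta+2\eta^2)\sqrt d\,n\ge\frac{2P_*e}{\sqrt d}-9\eta\sqrt d\,n.$$

The variables $(M_v+f_v)/(1+\eta)$ are centered and lie in $[-1,1]$. Given the labels, choose independent signs $\sigma_v$ with these means. The signs are uniform and $R$-dependent. The factor $(1+\eta)^{-2}$ costs at most a further $2\eta\sqrt d\,n$. ∎

### C. From Signs to Orderings

**Proposition 2.** *For every $\varepsilon>0$ and every sufficiently large $d$, there is a constant $c$ with the following property. Every graph of maximum degree at most $d$ with $b(V)=\gamma dn$, where $0\le\gamma\le1/2$, has an ordering of width at most*

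$$b(V)+\phi(\gamma)\kappa_dn+\varepsilon\sqrt d\,n+c.$$

*Proof.* Take the signs of Proposition 1, and let $Q=\sum_{uv\in E}\mathbb E\sigma_u\sigma_v$. Since $2e=(1-\gamma)dn$, we have $Q\ge Q_0-\varepsilon\sqrt d\,n$, where $Q_0=(1-\gamma)P_*\sqrt d\,n$.

Given the signs, choose independent times $\tau_v$, uniform on $[0,\frac12]$ if $\sigma_v=1$ and uniform on $[\frac12,1]$ otherwise. Order the nodes by their times, and let $S_p=\{v:\tau_v\le p\}$. Writing $\bar p=\min\{p,1-p\}$, we have $\mathbb P(v\in S_p\mid\sigma)=p+\bar p\sigma_v$. Hence

$$\mathbb E\,b(S_p)=dnp-2ep^2-2\bar p^{\,2}Q.$$

Put $p_0=1/(2(1-\gamma))\in[\frac12,1]$ and $x=|p-p_0|$. Then

$$dnp-2ep^2=\frac{dn}{4(1-\gamma)}-2ex^2,\qquad\bar p^{\,2}\ge(1-p_0)^2-x.$$

Moreover, $2Q_0x-2ex^2\le Q_0^2/(2e)\le n$. Therefore

$$\mathbb E\,b(S_p)\le\frac{dn}{4(1-\gamma)}-2(1-p_0)^2Q_0+n+\frac\varepsilon2\sqrt d\,n=b(V)+\phi(\gamma)\kappa_dn+n+\frac\varepsilon2\sqrt d\,n.$$

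The equality uses $\frac1{4(1-\gamma)}=\gamma+\frac{\phi(\gamma)}4$ and $4(1-p_0)^2(1-\gamma)=\phi(\gamma)$.

Both $b(S_p)$ and $|S_p|$ are sums of $n$ bounded $(R+2)$-dependent terms. Their variances are thus $O(n)$, with constants depending only on $d$ and $R$. By Chebyshev's inequality, there is $n_0$ such that, for $n\ge n_0$, some outcome satisfies

$$b(S_{i/d})\le\mathbb E\,b(S_{i/d})+n,\qquad|S_{(i+1)/d}\setminus S_{i/d}|\le2n/d\qquad(0\le i<d).$$

Every prefix consists of some $S_{i/d}$ and at most $2n/d$ further nodes, which add at most $2n$ to $b$. The claim follows when $4\le\varepsilon\sqrt d/2$. For $n<n_0$, it holds with $c=dn_0$. ∎

For a $d$-regular graph, $\gamma=0$ and $b(S)=\mathrm{cut}(S)$. Proposition 2 and Fact 3 give the following.

**Theorem 2.** *For every $\varepsilon>0$, every sufficiently large $d$, and every sufficiently large $n$, every $d$-regular graph on $n$ nodes has bisection width and cutwidth at most*

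$$\Big(\frac d4-\frac{P_*}2\sqrt d+\varepsilon\sqrt d\Big)n.$$

*The constant $P_*/2$ cannot be increased.*

## V. Dpl Characterization with an Optimal Range

The orderings of Section IV need not be connected. We now show that connectivity has a real cost, and that this cost produces the second term of $\Lambda$.

### A. Upper Bound

Call a node *heavy* if its degree exceeds $d/2$.

**Lemma 5.** *Let $G$ be a connected graph with $n$ nodes and maximum degree at most $d$. Let $Y_0$ be a single node or the node set of a shortest cycle. There is a connected set $Y\supseteq Y_0$ such that every heavy node outside $Y$ has a neighbor in $Y$, and*

$$\sum_{y\in Y}\deg y\le12\,n\ln d.$$

*Proof.* Select each node independently with probability $2\ln d/d$, and add the heavy nodes that have no selected neighbor. A heavy node is added with probability at most $1/d$. So there is a set $D$ with $|D|\le(2\ln d+1)n/d$ that contains or is adjacent to every heavy node.

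No node has more than three neighbors in $Y_0$, since otherwise there would be a shorter cycle. Thus the degrees in $Y_0$ sum to at most $3n$.

Start with $Y=Y_0$. For each node of $D$ in turn, add a shortest path from the current $Y$ to it. The first two new nodes of each path contribute at most $2d|D|$ in total to the degree sum. Call the other new nodes *far*.

A node adjacent to a far node had no neighbor in $Y$ before that path was added. It is therefore adjacent to far nodes of only one path. As the path is shortest, it is adjacent to at most three of them. So the far nodes contribute at most $3n$.

The total is at most $8n+4n\ln d\le12n\ln d$. ∎

**Proposition 3.** *For every $\varepsilon>0$, every sufficiently large $d$, and every sufficiently large $a$, every LETS in range has a dpl characterization that starts from a cycle of length at most $K^*$ and has width at most*

$$b+\Lambda(\beta)\kappa_da+\varepsilon\sqrt d\,a.$$

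*Proof.* Let $V^+$ be the set of heavy nodes of the LETS $G$. Starting from $V^+$, repeatedly delete a node that has at most $d/2$ remaining neighbors. Call the successive sets *stages*, and let $C$ be the last one. By (2), deleting such a node does not increase $b$, and neither does deleting a node that is not heavy. Hence every stage $S$ satisfies

$$b(C)\le b(S)\le b(V^+)\le b(V).$$

Let $C_1,\dots,C_r$ be the components of $G[C]$, where possibly $r=0$. Each has minimum degree greater than $d/2$ and is a LETS in range. Write $b(C_i)=\gamma_id|C_i|$, so that $\gamma_i<1/2$, and put $\omega_i=\phi(\gamma_i)\kappa_d|C_i|$. Number the components so that $\omega_1\ge\omega_2\ge\cdots$, with $\omega_i=0$ for $i>r$.

By Proposition 2, fix an ordering of each $C_i$ of width at most $b(C_i)+\omega_i+\Delta$, where $\Delta=\frac\varepsilon2\sqrt d\,a+c$. We build a connected ordering of $V$ in three phases.

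*Phase 1.* If $r=0$, skip this phase. Otherwise, apply Lemma 5 to $G[C_1]$ and one of its shortest cycles, obtaining a set $Y_1$. All degrees in $G[C_1]$ exceed $d/2$, so $d|Y_1|\le24a\ln d$.

List the cycle, then the rest of $Y_1$ in a connected order, and then the rest of $C_1$ in its fixed order. Every prefix is connected, and it is the union of a prefix of the fixed order and a subset of $Y_1$. Its value is at most

$$b(C_1)+\omega_1+\Delta+24a\ln d. \tag{4}$$

*Phase 2.* Apply Lemma 5 to $G$ and a node of $C_1$, obtaining a set $Y$. If $r=0$, use a shortest cycle of $G$ instead, and list it first.

List the unlisted nodes of $Y$ in a connected order. Next, list the unlisted nodes of $C_2,\dots,C_r$ in their fixed orders. Finally, list those of $V^+\setminus C$ in reverse order of deletion. Every heavy node outside $Y$ has a neighbor in $Y$, so the ordering stays connected.

Each prefix in this phase has the form $S\cup Y'$ with $Y'\subseteq Y$. Here $S$ is either a stage, or a union of some $C_i$ together with a prefix of one further component other than $C_1$. In both cases, $b(S)\le b(V^+)+\omega_2+\Delta$.

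Now add the nodes of $V\setminus V^+$ to $V^+$ one at a time. By (2), each node $v$ increases $b$ by at least $d-2\deg v\ge0$. This quantity is negative for heavy nodes, so

$$b(V)\ge b(V^+)+\sum_{y\in Y}(d-2\deg y)\ge b(V^+)+d|Y|-24a\ln d.$$

Since $b(S\cup Y')\le b(S)+d|Y|$, every prefix in this phase has value at most

$$b(V)+\omega_2+\Delta+24a\ln d. \tag{5}$$

*Phase 3.* List the remaining nodes in any connected order. None is heavy, so $b$ does not decrease, and it stays at most $b(V)$.

It remains to estimate (4) and (5). On $[0,\frac12]$,

$$\phi(\gamma)=1-3\gamma+\frac{\gamma^2}{1-\gamma}. \tag{6}$$

Thus $\phi$ is nonincreasing on $[0,1)$, with slope at least $-3$. Since $0\le\kappa_d\le d/4$, the function $x+\phi(x/(ds))\kappa_ds$ is nondecreasing in both $s$ and $x$. Consequently,

$$b(C_1)+\omega_1\le b+\phi(\beta)\kappa_da.$$

Also $\phi(\gamma)\le1-\gamma$, so $\omega_i\le2\kappa_de(C_i)/d$. Hence $\omega_2\le(\omega_1+\omega_2)/2\le\kappa_de(V)/d$, and

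$$b(V)+\omega_2\le b(V)+\frac{\kappa_d}{2d}\big(da-b(V)\big)\le b+\frac{1-\beta}2\kappa_da.$$

Now apply Lemma 1(ii). For large $d$ and then large $a$, we have $24a\ln d+c+d\le\frac\varepsilon2\sqrt d\,a$. The initial cycle is a shortest cycle of a LETS in range, so it is simple and has length at most $K^*$. ∎

### B. Lower Bound

**Proposition 4.** *For every $\varepsilon>0$, every sufficiently large $d$, every $g$, and every sufficiently large $a$:*

*(i) if $\beta\ge\beta_c$, then $b'_{max}\ge b+\frac{1-\beta}2\kappa_da-\varepsilon\sqrt d\,a$;*

*(ii) if $\beta<\beta_c$, then $b'_{max}\ge b+\phi(\beta)\kappa_da-\varepsilon\sqrt d\,a-3b/\sqrt d$.*

*Proof.* We use Fact 3 with $\varepsilon/4$ in place of $\varepsilon$. By Lemma 1(i), it suffices to bound the widths of connected orderings from below. Errors of size $O(a)$ with an absolute constant, and errors independent of $a$, are absorbed into $\frac\varepsilon2\sqrt d\,a$.

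(i) Put $\ell=\lfloor(b-2)/(d-2)\rfloor$, and let $s$ be the largest even integer not exceeding $(a-\ell)/2$. Since $\ell\le\beta a+2a/d$,

$$(d-2)\ell\ge b-d,\qquad s\ge\frac{1-\beta}2a-\frac ad-2. \tag{7}$$

If $s$ is too small for Fact 3 to apply, the claim follows from (7) and $b'_{max}\ge b$.

Otherwise, take two copies $X_1,X_2$ of the $d$-regular graph on $s$ nodes from Fact 3. From each $X_i$, delete an edge $x_iy_i$ that lies on a cycle. Join $x_1$ to $x_2$ by a path with $\ell$ new interior nodes. The result is a LETS with at most $a$ nodes and $(d-2)\ell+2\le b$ unsatisfied check nodes.

In any connected ordering, let $S$ be the first prefix containing at least $s/2$ nodes of each copy. It contains exactly $s/2$ nodes of one copy, say $X_2$. Being connected, it also contains the whole path.

Each interior node of the path contributes $d-2$ to $b(S)$. Each node of $S\cap X_2$ contributes at least its number of neighbors outside $S$ in the original graph $X_2$, except that $x_2$ may contribute one less. Therefore

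$$b(S)\ge(d-2)\ell+\Big(\kappa_d-\frac\varepsilon4\sqrt d\Big)s-1,$$

and (7) gives the claim.

(ii) Put $k=d-\lfloor b/a\rfloor$, so that $(1-\beta)d\le k\le(1-\beta)d+1$ and $k\ge3d/4$. Let $s\in\{a-1,a\}$ be even. The $k$-regular graph on $s$ nodes from Fact 3 is a LETS in range. Every set $S'$ of $s/2$ nodes satisfies

$$2e(S')=\frac{ks}2-\mathrm{cut}(S')\le\Big(\frac k4+\frac{P_*}2\sqrt k+\frac\varepsilon4\sqrt k\Big)s.$$

Let $p=1/(2(1-\beta))\in[\frac12,\frac23]$, and let $S$ be the prefix of size $\lceil ps\rceil$ of any ordering. Averaging over the subsets of $S$ of size $s/2$ gives $e(S)\le(4p^2+O(1/s))\max_{S'}e(S')$. Hence

$$\begin{aligned}b(S)&\ge dps-p^2\big(k+2P_*\sqrt k+\varepsilon\sqrt k\big)s-O(d)\\&\ge\frac{da}{4(1-\beta)}-\frac{P_*\sqrt d\,a}{2(1-\beta)^{3/2}}-\frac\varepsilon2\sqrt d\,a-O(a+d).\end{aligned}$$

The first two terms equal

$$b+\phi(\beta)\kappa_da-\frac{P_*}2\Big[(1-\beta)^{-3/2}-\phi(\beta)\Big]\sqrt d\,a.$$

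For $\beta\le1/4$, convexity gives $(1-\beta)^{-3/2}\le1+3\beta$, and (6) gives $\phi(\beta)\ge1-3\beta$. The subtracted term is thus at most $3\beta\sqrt d\,a=3b/\sqrt d$. ∎

### C. The Main Theorem

Propositions 3 and 4 together prove the following.

**Theorem 3.** *For every $\varepsilon>0$, there is $d_0$ such that the following holds for every variable degree $d\ge d_0$, every girth bound $g$, every $a\ge a_0(\varepsilon,d,g)$, and every $0\le b\le(d-2)a$. Let*

$$F=b+\Lambda(\beta)\Big(\frac d4-\frac{P_*}2\sqrt d\Big)a.$$

*(i) Every LETS with at most $a$ variable nodes and at most $b$ unsatisfied check nodes is generated by dot, path and lollipop expansions from a simple cycle of length at most $K^*$, through LETSs that each have at most $F+\varepsilon\sqrt d\,a$ unsatisfied check nodes.*

*(ii) The bound $K^*$ cannot be lowered. Whatever initial cycles are allowed,*

$$b'_{max}\ge\begin{cases}F-\varepsilon\sqrt d\,a,&\beta\ge\beta_c,\\ F-\varepsilon\sqrt d\,a-3b/\sqrt d,&\beta<\beta_c.\end{cases}$$

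**Remark 1.** Over the whole range of $b$, Theorem 3 gives $b'_{max}=b+\Lambda(\beta)\,da/4+O(\sqrt d\,a)$. When $b=O(a)$, it gives

$$b'_{max}=\Big(\frac d4-\frac{P_*}2\sqrt d+o(\sqrt d)\Big)a.$$

Neither formula depends on $g$. Raising the girth of the Tanner graph therefore does not reduce the required range at these orders.

## VI. Conclusion

We determined how far a dpl search must go beyond its target range. For large variable degree, the leading term is optimal for every $b$. The second term, which involves the Parisi constant, is optimal for $\beta\to0$ and for $\beta\ge\beta_c$. The proof also shows that random regular graphs asymptotically maximize bisection width and cutwidth among all regular graphs of large degree.

Two questions remain open. For fixed $0<\beta<\beta_c$, our bounds on the coefficient of $\sqrt d\,a$ differ by up to $3\beta$. For fixed $d$ and $b=o(a)$, Theorem 1 reduces the exact constant to an extremal cutwidth problem, which is unsolved even for cubic graphs [10]. Our results are asymptotic, and they do not replace the characterization tables of [3] for small $a$.
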